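\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Prime Hopf algebras of GK-dimension one]{The classification of prime Hopf algebras of
Gelfand--Kirillov dimension one is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\begin{abstract}
In 2016, Wu, Liu, and Ding completed the list of affine prime regular Hopf algebras of
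Gelfand--Kirillov dimension one in characteristic zero. Brown--Zhang and Brown--Couto asked for a
classification without the regularity assumption. We show that this problem is wild: it contains
the classification of pairs of matrices up to simultaneous conjugation. We solve the problem when
the coradical has dimension two. With one exception, such Hopf algebras are described by a
nilpotent operator and a symmetric bilinear form. We also find their characters and centers. In
particular, the center can be a curve of any genus.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is called affine if it is finitely generated, and regular if it has finite global
dimension. Affine prime Hopf algebras are noncommutative analogues of connected linear algebraic
groups, with the Gelfand--Kirillov dimension (GK-dimension) in the role of the dimension. Their
classification in low dimensions has been pursued for about twenty years; see the survey
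\cite{BZ21}.

We work over an algebraically closed field $\KK$ of characteristic zero. The study of affine prime
regular Hopf algebras of GK-dimension one was begun by Lu, Wu, and Zhang \cite{LWZ07} and continued
by Brown and Zhang \cite{BZ10}. The full list is due to Wu, Liu, and Ding \cite{WLD16}. It consists
of $\KK[x]$, $\KK[x^{\pm1}]$, the group algebra of the infinite dihedral group, and three series
indexed by integers and roots of unity.

Less is known without regularity. Liu \cite{L20} classified the affine prime Hopf algebras of
GK-dimension one that satisfy two extra hypotheses, both of which hold in the regular case. We
recall them in Section~\ref{s:prop}. Brown and Zhang posed the problem of classification without
these hypotheses \cite[Question~1.14]{BZ21}. Brown and Couto asked whether such a classification
can be completed \cite[\S3.4]{BC21}.

Our purpose is to answer this question in the negative, in the sense that is customary in
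representation theory. A classification problem is called wild if it contains the classification
of pairs of square matrices of arbitrary size up to simultaneous conjugation. We show that wildness
appears already when the coradical has dimension two. In that case we also obtain a complete
reduction to linear algebra. We make no attempt to describe the algebras with larger coradicals.

Let $V$ be a finite-dimensional vector space with a nilpotent operator $A$ and a symmetric bilinear
form $B$. We define a Hopf algebra $H(V,A,B)$ generated by $V$, a central primitive element $x$,
and a group-like involution $g$ that anticommutes with $V$. The remaining structure is
\[
  uv+vu=\int_0^x B(e^{sA}u,e^{sA}v)\,ds,\qquad
  \Delta(v)=v\otimes1+\sum_{j\ge0}\frac{gx^j}{j!}\otimes A^jv
\]
for $u,v\in V$ (Construction~\ref{c:main}). No compatibility between $A$ and $B$ is required.

We first determine which of these algebras are prime (Proposition~\ref{p:prime}). Next we prove
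that, apart from one cocommutative algebra, they exhaust the affine prime Hopf algebras of
GK-dimension one with two-dimensional coradical, and we decide when two of them are isomorphic
(Theorem~\ref{t:class}). The proof uses the lifting method of Andruskiewitsch and Schneider
\cite{AS02} twice. The first time it is applied to the coradical. The second time it is applied to
a larger Hopf subalgebra, in the manner of \cite{AC13}.

Wildness follows in a strong form. For every $n$ there is a single affine prime algebra of
GK-dimension one that carries a Hopf structure for each pair of $n\times n$ matrices. Two of these
structures are isomorphic exactly when the pairs are conjugate (Theorem~\ref{t:wild}). All of them
are finite over a central Hopf subalgebra, so they belong to the commutative-by-finite class studied
in \cite{BC21}.

Section~\ref{s:prop} deals with characters and centers. We show that the first hypothesis of Liu
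does not imply the second, which answers \cite[Question~7.18(1)]{L20}
(Corollary~\ref{c:liu}). The center of a regular algebra from the list above is $\KK[t]$ or
$\KK[t^{\pm1}]$ by \cite[Proposition~1.17]{BZ21}. In contrast, curves of every genus, and all
elliptic curves, occur birationally as centers of our algebras (Theorem~\ref{t:center}).

\section{Preliminaries}

\subsection{Notation}
Unadorned tensor products are taken over $\KK$, and $\tau$ is the flip
$u\otimes v\mapsto v\otimes u$. We write $G=\{1,g\}$ for the group of order two. A Hopf algebra has
two-dimensional coradical if and only if its coradical is $\KK G$. Our reference for Hopf algebras
is \cite{M93}.

We denote by $T$ the Hopf algebra generated by a primitive element $z$ and a group-like element $g$
with relations $g^2=1$ and $gz=-zg$. It is a cocommutative infinite Taft algebra, and it is prime
of GK-dimension one \cite[Example~1.5]{BZ21}.

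\subsection{Algebras of GK-dimension one}
Let $H$ be an affine prime algebra with $\GK H=1$. By the theorem of Small and Warfield
\cite{SW84}, $H$ is a finite module over its center $Z$, which is an affine domain of dimension
one. Hence $H$ embeds in $Q(H)=H\otimes_Z\operatorname{Frac}(Z)$, a simple algebra of finite
dimension over $\operatorname{Frac}(Z)$.

\begin{lemma}\label{l:finite}
Let $H$ be as above and $x\in H$. If right multiplication by $x$ is injective, then $H/Hx$ is
finite-dimensional.
\end{lemma}

\begin{proof}
The element $x$ is invertible in $Q(H)$, so $Hx$ contains a nonzero element $z\in Z$. Then $H/Hx$
is a finite module over the finite-dimensional algebra $Z/zZ$.
\end{proof}

We also use the inequality $\GK\gr H\le\GK H$, which holds for any ascending filtration
\cite[Lemma~6.5]{KL00}. The next lemma is our test for the failure of primeness.

\begin{lemma}\label{l:nil}
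Let $H$ be an algebra generated by an element $g$ with $g^2=1$, a nonzero finite-dimensional
subspace $W$, and a set $Y$. Suppose that for all $w\in W$ and $y\in Y$ we have
\[
  w^2=0,\qquad gw=-wg,\qquad gy=yg,\qquad yw-wy\in W+Wg.
\]
Then $H$ is not prime.
\end{lemma}

\begin{proof}
Put $N=W+Wg$. The elements of $W$ anticommute, so $N^r=0$ for $r>\dim W$. Every generator $h$
satisfies $hN\subset NH$. Thus $NH$ is a nonzero two-sided ideal, and $(NH)^r\subset N^rH=0$.
\end{proof}

\subsection{Filtrations and shuffle algebras}\label{ss:filt}
Let $L$ be a commutative Hopf subalgebra of a Hopf algebra $H$ that contains the coradical. Let
$F_r$ be the kernel of the map
\[
  H\longrightarrow H^{\otimes(r+1)}\longrightarrow (H/L)^{\otimes(r+1)}
\]
given by iterated comultiplication. Thus $F_0=L$ and $F_1=\Delta^{-1}(L\otimes H+H\otimes L)$. The
spaces $F_r$ are the wedge powers of $L$. They form an exhaustive Hopf algebra filtration, by the
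same proof as for the coradical filtration; see \cite[\S5.2]{M93} and \cite{AC13}.

The Hopf algebra $\gr H$ projects onto $L$. Hence it is a bosonization $R\#L$, where
$R=\bigoplus_{r\geq 0} R(r)$ is a graded Hopf algebra in the category of Yetter--Drinfeld
$L$-modules and $R(0)=\KK$ \cite{AS02}. Here $R$ is the algebra of right coinvariants, $L$ acts on
it by the adjoint action, and $F_r/F_{r-1}=R(r)\otimes L$ as a right $L$-module. For $u,v$ in
$V=R(1)$, the comultiplication of $\gr H$ and the braiding are
\[
  \Delta(v)=v\otimes1+v_{(-1)}\otimes v_{(0)},\qquad
  c(u\otimes v)=u_{(-1)}\cdot v\otimes u_{(0)}.
\]

Let $\Sh(V)=\bigoplus V^{\otimes r}$ be the quantum shuffle algebra \cite{R98}. Its
comultiplication is deconcatenation. The product of two words is the sum of their shuffles, where
letters are moved past each other by $c$. In particular, $uv=(1+c)(u\otimes v)$. If
$c(v\otimes v)=v\otimes v$, then $v^r=r!\,v^{\otimes r}$.

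By the definition of $F_{r-1}$, iterated comultiplication embeds $F_r/F_{r-1}$ in
$(F_1/F_0)^{\otimes r}$. Therefore the natural map $R\to\Sh(V)$ is injective, and we regard $R$ as a
graded Hopf subalgebra of $\Sh(V)$ containing $V$.

We need two choices of $L$. A Yetter--Drinfeld module over $\KK G$ is a direct sum of four
subspaces $V_{\gamma,\epsilon}$ with $\gamma\in G$ and $\epsilon=\pm1$. On $V_{\gamma,\epsilon}$
the element $g$ acts by $\epsilon$, and the coaction is $v\mapsto\gamma\otimes v$. A
finite-dimensional Yetter--Drinfeld module over $\KK[x]\otimes\KK G$, with $x$ primitive, carries
in addition two commuting operators $A$ and $D$ that preserve the four subspaces. The operator $A$
is nilpotent, $x$ acts by $D$, and the coaction on $V_{\gamma,\epsilon}$ is
$v\mapsto\sum_j\gamma x^j/j!\otimes A^jv$.

\subsection{Small subalgebras of shuffle algebras}
We start with the case of a purely odd super vector space.

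\begin{lemma}\label{l:super}
Let $W$ be a finite-dimensional space with braiding $-\tau$, and let $R\subset\Sh(W)$ be a graded
Hopf subalgebra containing $W$. Then $R$ is supercommutative. Moreover:
\begin{enumerate}
\item if $R$ is finite-dimensional, then $R$ is the exterior algebra of $W$;
\item if $\GK R\le1$, then $R$ is generated by $R(1)$ and $R(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded dual of $R$ is a quotient of the tensor algebra of $W^*$, in which $W^*$ is primitive.
By the Milnor--Moore theorem \cite{MM65}, it is the enveloping algebra of a graded Lie superalgebra
$\mathfrak n=\bigoplus_{r\ge1}\mathfrak n_r$. This superalgebra is generated by
$\mathfrak n_1=W^*$, and $\mathfrak n_r$ has the parity of $r$. By the
Poincar\'e--Birkhoff--Witt theorem, $R$ is the free supercommutative algebra on the graded dual of
$\mathfrak n$.

If $R$ is finite-dimensional, then $\mathfrak n_2=0$, which gives (1). In (2) we may assume that
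$\mathfrak n_2=\KK\partial$ is one-dimensional. Then $[\eta,\eta]=q(\eta)\partial$ for a nonzero
quadratic form $q$ on $\mathfrak n_1$. The Jacobi identity gives $q(\eta)[\partial,\eta]=0$. Hence
$[\partial,\eta]=0$ on a dense subset of $\mathfrak n_1$, and so on all of $\mathfrak n_1$. Thus
$\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$.
\end{proof}

The growth of Nichols algebras of non-diagonalizable braidings is studied in detail in
\cite{AAH21}. We give a direct proof of the statement we need.

\begin{lemma}\label{l:AD}
Let $V$ be an $m$-dimensional Yetter--Drinfeld module over $\KK[x]\otimes\KK G$, and let
$R\subset\Sh(V)$ be a finite-dimensional graded Hopf subalgebra containing $V$. Then
$V=V_{g,-1}$, the algebra $R$ is generated by $V$, and $\dim R=2^m$. Moreover, $A=0$ or $D=0$.
\end{lemma}

\begin{proof}
Suppose that $V_{\gamma,\epsilon}\ne0$ for some $(\gamma,\epsilon)\ne(g,-1)$. This subspace
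contains a vector $v\ne0$ with $Av=0$. Then $c(v\otimes v)=v\otimes v$, so all powers of $v$ are
nonzero, a contradiction. Thus $V=V_{g,-1}$ and $c=-\tau\circ e^{A\otimes D}$.

Filter $V$ by the subspaces $\ker A^i$. Give $\Sh(V)$ the tensor product filtration and $R$ the
induced one. The operator $D$ preserves the filtration of $V$, and $A$ lowers it. Hence
$\gr\Sh(V)$ is the shuffle algebra of $\gr V$ with braiding $-\tau$, and $\gr R$ is a
finite-dimensional graded Hopf subalgebra of it containing $\gr V$. By Lemma~\ref{l:super}, $\gr R$
is the exterior algebra of $\gr V$. Therefore $R$ is generated by $V$, and
$\dim R(r)=\binom mr$.

In particular, the kernel of $1+c$ on $V\otimes V$ has dimension $\binom{m+1}{2}$. Put
\[
  J=e^{A\otimes D/2},\qquad M=A\otimes D+D\otimes A.
\]
Since $A$ and $D$ commute, $M$ is nilpotent and $J(1+c)J^{-1}=1-\tau e^{M/2}$. The operator $M$
commutes with $\tau$. So $1-\tau e^{M/2}$ is invertible on skew-symmetric tensors, and on symmetric
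tensors it has the same kernel as $M$. Comparing dimensions, we see that $M$ kills all symmetric
tensors:
\[
  Av\otimes Dv+Dv\otimes Av=0\qquad\text{for all }v\in V.
\]
Hence $V=\ker A\cup\ker D$, and one of the two operators is zero.
\end{proof}

\section{Prime Hopf algebras with two-dimensional coradical}

We now describe all affine prime Hopf algebras of GK-dimension one with coradical $\KK G$. We then
find pairs of matrices inside the resulting linear algebra problem.

\subsection{Classification in terms of triples}

\begin{definition}
A \emph{triple} $(V,A,B)$ consists of a finite-dimensional vector space $V$, a nilpotent operator
$A$ on $V$, and a symmetric bilinear form $B$ on $V$. Triples $(V,A,B)$ and $(V',A',B')$ are
\emph{equivalent} if there are $\lambda\in\KK^\times$ and a linear isomorphism
$\psi\colon V\to V'$ such that $A'\psi=\lambda\psi A$ and $B'(\psi u,\psi v)=B(u,v)$ for all
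$u,v\in V$.
\end{definition}

A triple determines a symmetric form with values in $\KK[x]$:
\[
  B_x(u,v)=\int_0^xB(e^{sA}u,e^{sA}v)\,ds.
\]
Splitting the interval of integration gives
\begin{equation}\label{eq:cocycle}
  B_{a+b}(u,v)=B_a(u,v)+B_b(e^{aA}u,e^{aA}v).
\end{equation}
We write $m=\dim V$ and $d(x)=\det B_x$. The polynomial $d$ is defined up to a nonzero constant.

\begin{construction}\label{c:main}
Let $H(V,A,B)$ be the algebra generated by $V$, a central element $x$, and an element $g$, with
relations
\[
  g^2=1,\qquad gv=-vg,\qquad uv+vu=B_x(u,v)\qquad(u,v\in V).
\]
Set $\Delta(g)=g\otimes g$, $\Delta(x)=x\otimes1+1\otimes x$, and
\begin{equation}\label{eq:comult}
  \Delta(v)=v\otimes1+\sum_{j\ge0}\frac{gx^j}{j!}\otimes A^jv\qquad(v\in V).
\end{equation}
The counit sends $g$ to $1$ and vanishes on $x$ and $V$.
\end{construction}

For $A=0$ this is the bosonization of the enveloping algebra of the Lie superalgebra
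$\KK x\oplus V$. Such bosonizations were used by Gelaki and Letzter \cite{GL03} as a source of
affine PI Hopf algebras. A determinant criterion for primeness of enveloping superalgebras, similar
to the one below, is due to Bell \cite{B90}.

\begin{proposition}\label{p:prime}
The algebra $H=H(V,A,B)$ is an affine Hopf algebra of GK-dimension one with coradical $\KK G$. It
is free of rank $2^{m+1}$ over $\KK[x]$. It is prime if and only if either $m$ is odd and $d\ne0$,
or $m$ is even and $d$ is not a square in $\KK[x]$.
\end{proposition}

\begin{proof}
The algebra $H$ is the Clifford algebra over $\KK[x]$ of the quadratic form
\[
  v+tg\mapsto\tfrac12B_x(v,v)+t^2
\]
on a free module of rank $m+1$. This gives the rank and the GK-dimension.

Since $x$ is central and $g$ anticommutes with $V$, formula \eqref{eq:comult} yields
\begin{equation}\label{eq:anti}
  \Delta(u)\Delta(v)+\Delta(v)\Delta(u)
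  =\beta(u,v)\otimes1+\sum_{i,j}\frac{x^{i+j}}{i!\,j!}\otimes\beta(A^iu,A^jv),
\end{equation}
where $\beta(u,v)=uv+vu$. By \eqref{eq:cocycle}, the right-hand side is $B_x(u,v)$ with
$x\otimes1+1\otimes x$ substituted for $x$. The other relations are clearly preserved, so $\Delta$
is well defined. Both iterated comultiplications send $v$ to
\[
  v\otimes1\otimes1+\sum_i\frac{gx^i}{i!}\otimes A^iv\otimes1
  +\sum_{i,j}\frac{gx^i}{i!}\otimes\frac{gx^j}{j!}\otimes A^{i+j}v.
\]
The counit is well defined because $B_0=0$. So $H$ is a bialgebra.

The number of factors from $V$ defines a coalgebra filtration of $H$ that starts with
$\KK[x]\otimes\KK G$. Hence the coradical is $\KK G$, and $H$ has an antipode by
\cite[Lemma~5.2.10]{M93}.

Finally, $H$ is prime if and only if the Clifford algebra $H\otimes_{\KK[x]}\KK(x)$ is simple. If
$d=0$, a vector in the radical of the form generates a nilpotent ideal. Let $d\ne0$. By
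\cite[Chapter~V, \S2]{L05}, the Clifford algebra is central simple for odd $m$. For even $m$ it is
the tensor product of a central simple algebra and $\KK(x)[w]/(w^2-d)$. Here we use that all
constants are squares. The criterion follows.
\end{proof}

We turn to the converse. The first task is to find the element $x$.

\begin{proposition}\label{p:primitive}
Let $H$ be an affine prime Hopf algebra of GK-dimension one with coradical $\KK G$. Then either
$H\cong T$, or $H$ has a nonzero primitive element that commutes with~$g$.
\end{proposition}

\begin{proof}
Apply Section~\ref{ss:filt} with $L=\KK G$, and put $W=R(1)$. We have $W\ne0$ and $\GK R\le1$. By
the Taft--Wilson theorem \cite[Theorem~5.4.1]{M93} and averaging over $G$, every element of
$W_{\gamma,\epsilon}$ lifts to an element $z\in H$ with
\[
  \Delta(z)=z\otimes1+\gamma\otimes z,\qquad gz=\epsilon zg.
\]
So we may assume that $W_{1,1}=0$.

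\emph{Case 1: there is a nonzero element $z$ in $W_{1,-1}$ or in $W_{g,1}$.} Note that
$c(z\otimes z)=z\otimes z$. We claim that $W=\KK z$. Otherwise one of the four subspaces contains
an element $y\notin\KK z$.

If $y\notin W_{g,-1}$, then $c(y\otimes y)=y\otimes y$. The product $z^ay^b$ is a combination of
words with $a$ letters $z$ and $b$ letters $y$, and the word $z^{\otimes a}\otimes y^{\otimes b}$
has coefficient $a!\,b!$. So these products are linearly independent.

If $y\in W_{g,-1}$, then $c(z\otimes y)=p\,y\otimes z$ and $c(y\otimes z)=p'z\otimes y$ with
$pp'=-1$. Identify the word $z^{\otimes i}\otimes y\otimes z^{\otimes j}$ with the monomial
$s^it^j/(i!\,j!)$ in commuting variables. Left and right multiplication by $z$ become
multiplication by $s+pt$ and $p's+t$. These linear forms are independent, so the products
$z^ayz^b$ are linearly independent.

In both situations $\GK R\ge2$, and the claim follows. Thus $R=\Sh(\KK z)=\KK[z]$, and $H$ has a
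basis $z^r,z^rg$ for a lift $z$ as above. If $W=W_{1,-1}$, then $H\cong T$. If $W=W_{g,1}$, then
$(1+g)/2$ is a nontrivial central idempotent, which is impossible.

\emph{Case 2: $W=W_{g,-1}$.} We show that this case does not occur. The lifts above are now unique,
so we regard $W$ as a subspace of $H$. Then $F_1=\KK G\oplus W\oplus Wg$, and $H$ has no nonzero
primitive elements. For $w\in W$ the square $w^2$ is primitive, so $w^2=0$.

Let $w_1,w_2,\dots\in W$ be linearly independent. The products $w_1\cdots w_r$ are nonzero, since
this holds in $R$. The right ideals $w_1\cdots w_rQ(H)$ strictly decrease, because left
multiplication by $w_{r+1}$ kills the $(r+1)$-st ideal but not the $r$-th. Hence $W$ is
finite-dimensional.

By Lemma~\ref{l:super}, $H$ is generated by $g$, $W$, and lifts $y\in F_2$ of elements of $R(2)$.
Conjugation by $g$ is trivial on $F_2/F_1$, so we may choose $y$ commuting with $g$. For $w\in W$
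the element $yw-wy$ lies in $F_2$, because $R$ is supercommutative. It anticommutes with $g$, so it
lies in $W\oplus Wg$. By Lemma~\ref{l:nil}, $H$ is not prime.
\end{proof}

\begin{proposition}\label{p:structure}
Let $H$ be an affine prime Hopf algebra of GK-dimension one with coradical $\KK G$, and let $x\ne0$
be a primitive element commuting with $g$. Let $L$ be the subalgebra generated by $x$ and $g$, and
put
\begin{equation}\label{eq:V}
  V=\{v\in H\colon gv=-vg,\ \Delta(v)-v\otimes1\in L\otimes H\}.
\end{equation}
Then $V$ is part of a triple $(V,A,B)$ such that the inclusions of $x$, $g$, and $V$ induce an
isomorphism $H(V,A,B)\cong H$. Every primitive element commuting with $g$ lies in $\KK x$.
\end{proposition}

\begin{proof}
The elements $x^r$ and $x^rg$ are linearly independent, as one sees in the graded algebra of the
coradical filtration. So $L=\KK[x]\otimes\KK G$. Apply Section~\ref{ss:filt} to this $L$. Since
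$F_r/F_{r-1}=R(r)\otimes L$, the algebra $H$ is a free right $\KK[x]$-module of rank $2\dim R$. By
Lemma~\ref{l:finite}, this rank is finite. Hence Lemma~\ref{l:AD} applies to $R$. Let $A$ and $D$ be
the corresponding operators on $R(1)$.

Conjugation by $g$ is trivial on $L$ and equals $-1$ on $F_1/L=R(1)\otimes L$. Hence
$F_1=L\oplus F^-$, where $F^-$ is the space of elements of $F_1$ that anticommute with $g$. Taking
eigenspaces in the inclusion $\Delta(F_1)\subset L\otimes F_1+F_1\otimes L$, we get
\[
  \Delta(F^-)\subset (L\otimes F^-)\oplus(F^-\otimes L).
\]
So the isomorphism $F^-\to F_1/L$ respects both actions and both coactions of $L$. The space
\eqref{eq:V} is the space of right coinvariants in $F^-$, and it is therefore identified with
$R(1)$. It follows that \eqref{eq:comult} and the relation $xv-vx=Dv$ hold in $H$ for $v\in V$. By
Lemma~\ref{l:AD}, $H$ is generated by $x$, $g$, and $V$, and it has rank $2^{m+1}$ over $\KK[x]$,
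where $m=\dim V$.

A primitive element lies in $F_1$. If it commutes with $g$, then it lies in $L$, and hence in
$\KK x$. This proves the last assertion.

Suppose that $D\ne0$. Then $A=0$ by Lemma~\ref{l:AD}, so $v^2$ is primitive for $v\in V$. Thus
$v^2=q(v)x$ for a quadratic form $q$. Since $v^2$ commutes with $v$, we have $q(v)Dv=0$ for all
$v$. This forces $q=0$, and Lemma~\ref{l:nil} with $Y=\{x\}$ gives a contradiction. Therefore $D=0$
and $x$ is central.

Now \eqref{eq:anti} holds in $H$ for $\beta(u,v)=uv+vu$. It shows that $\beta(u,v)\in F_1$. As
$\beta(u,v)$ commutes with $g$, it lies in $L$. Let $\beta_{a,\epsilon}$ be the bilinear form
obtained by substituting $x=a\in\KK$ and $g=\epsilon=\pm1$. Then \eqref{eq:anti} reads
\[
  \beta_{a+b,\epsilon\epsilon'}(u,v)=\beta_{a,\epsilon}(u,v)+\beta_{b,\epsilon'}(e^{aA}u,e^{aA}v).
\]
Taking $a=b=0$ gives $\beta_{0,\pm1}=0$. Taking only $b=0$ then shows that $\beta_{a,\epsilon}$
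does not depend on $\epsilon$. Let $B$ be its derivative with respect to $a$ at $a=0$.
Differentiating the identity with respect to $b$ at $b=0$, we obtain
\[
  \frac{d}{da}\beta_{a,\epsilon}(u,v)=B(e^{aA}u,e^{aA}v).
\]
Hence $uv+vu=B_x(u,v)$, and there is a surjective Hopf algebra map $H(V,A,B)\to H$. Both algebras
are free of rank $2^{m+1}$ over $\KK[x]$, so this map is an isomorphism.
\end{proof}

These propositions combine into the classification.

\begin{theorem}\label{t:class}
The affine prime Hopf algebras of GK-dimension one with two-dimensional coradical are, up to
isomorphism, the following:
\begin{enumerate}
\item the algebra $T$;
\item the algebras $H(V,A,B)$ with $\dim V$ odd and $d\ne0$;
\item the algebras $H(V,A,B)$ with $\dim V$ even and $d$ not a square in $\KK[x]$.
\end{enumerate}
The algebra $T$ is not isomorphic to any of the others. Two Hopf algebras from \textup{(2)} or
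\textup{(3)} are isomorphic if and only if their triples are equivalent.
\end{theorem}

\begin{proof}
The list is given by Propositions~\ref{p:prime}, \ref{p:primitive}, and~\ref{p:structure}. In (2)
and (3) we have $V\ne0$, so $T$ is the only cocommutative algebra in it.

Let $H=H(V,A,B)$ be prime. The space \eqref{eq:V} contains the given space $V$. The two spaces
have the same dimension, since each dimension is determined by the rank of $H$ over $\KK[x]$. So
they coincide.

Let $\Phi\colon H\to H(V',A',B')$ be an isomorphism. Then $\Phi(g)=g$, and
Proposition~\ref{p:structure} gives $\Phi(x)=\lambda x$ with $\lambda\neq0$. By \eqref{eq:V},
$\Phi$ restricts to an isomorphism $\varphi\colon V\to V'$. Comparing the terms linear in $x$ in
the comultiplication and in the relations, we find
\[
  A'\varphi=\lambda\varphi A,\qquad B'(\varphi u,\varphi v)=\lambda B(u,v).
\]
So $\psi=\lambda^{-1/2}\varphi$ is an equivalence of triples.

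Conversely, given an equivalence $(\lambda,\psi)$, put $\varphi=\lambda^{1/2}\psi$. A change of
variable in the integral gives $B'_x(\varphi u,\varphi v)=B_{\lambda x}(u,v)$. Hence $g\mapsto g$,
$x\mapsto\lambda x$, $v\mapsto\varphi v$ defines an isomorphism of Hopf algebras.
\end{proof}

\begin{example}\label{ex:two}
For $m=1$ and $B\ne0$ we get an infinite Taft algebra with $x=v^2$. Now let $V$ have a basis $u,v$
with $Av=u$ and $Au=0$. Fix $a\in\KK^\times$ and put $B(u,u)=6$, $B(u,v)=0$, $B(v,v)=-a/2$. Then
\begin{gather*}
  u^2=3x,\qquad uv+vu=3x^2,\qquad v^2=x^3-\tfrac a4x,\\
  \Delta(u)=u\otimes1+g\otimes u,\qquad \Delta(v)=v\otimes1+g\otimes v+gx\otimes u.
\end{gather*}
Here $d=3x^2(x^2-a)$, so this Hopf algebra is prime.
\end{example}

\subsection{Pairs of matrices and comultiplications}
For odd $m$, let $E_m$ be the algebra with generators $g,v_1,\dots,v_m$ and relations
\[
  g^2=1,\qquad gv_i=-v_ig,\qquad v_iv_j=-v_jv_i,\qquad v_i^2=v_j^2\qquad(i\ne j).
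\]
It is the algebra $H(V,0,B)$ for a nondegenerate form $B$ on an $m$-dimensional space, with
$x=v_1^2$. By Proposition~\ref{p:prime}, it is affine and prime of GK-dimension one.

We encode arbitrary matrices as blocks of nilpotent operators, a device that goes back to Gelfand
and Ponomarev \cite{GP69}.

\begin{construction}
Let $M_1,M_2$ be $n\times n$ matrices. Put $U=U_1\oplus\dots\oplus U_5$ with $U_i=\KK^n$, and define
operators on $U$ by
\begin{align*}
  P(u_1,\dots,u_5)&=(0,u_1,u_2,u_3,u_4),\\
  Q(u_1,\dots,u_5)&=(0,M_1u_1,M_2u_2,0,0).
\end{align*}
On $V=U\oplus U^*\oplus\KK$ consider the nilpotent operator $A=P\oplus Q^*\oplus0$ and the
nondegenerate form
\[
  B\bigl((u,f,t),(u',f',t')\bigr)=f(u')+f'(u)+tt'.
\]
We denote the Hopf algebra $H(V,A,B)$ by $H(M_1,M_2)$.
\end{construction}

\begin{theorem}\label{t:wild}
For all $n\times n$ matrices $M_1,M_2$, the underlying algebra of $H(M_1,M_2)$ is isomorphic to
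$E_{10n+1}$. The Hopf algebras $H(M_1,M_2)$ and $H(M_1',M_2')$ are isomorphic if and only if there
is $C\in\mathrm{GL}_n(\KK)$ with $M_i'=CM_iC^{-1}$ for $i=1,2$.

In particular, the classification of affine prime Hopf algebras of GK-dimension one is wild.
\end{theorem}

\begin{proof}
The operators $P$ and $Q$ are strictly lower triangular. Therefore
\[
  \Theta(x)=\frac1x\int_0^xe^{sQ}e^{sP}\,ds
\]
is a unitriangular matrix over $\KK[x]$, and so it is invertible over $\KK[x]$. The subspaces $U$
and $U^*$ are isotropic for $B_x$ and orthogonal to the last summand, on which $B_x=xB$. For
$u\in U$ and $f\in U^*$ we have $B_x(u,f)=xf(\Theta(x)u)$. Thus $\Theta(x)\oplus1\oplus1$ is a
$\KK[x]$-linear isometry from $B_x$ to $xB$. The corresponding Clifford algebras are isomorphic,
which proves the first assertion. In particular, $H(M_1,M_2)$ is prime.

A matrix $C$ that conjugates the pairs acts diagonally on $U$ and dually on $U^*$. This gives an
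equivalence of triples, and hence an isomorphism of Hopf algebras.

For the converse we recover the pair from the triple. The adjoint of $A$ with respect to $B$ is
$A^\dagger=Q\oplus P^*\oplus0$. Consider the operators
\[
  X_0=A^4,\qquad X_1=A^3A^\dagger,\qquad X_2=A^2A^\dagger A.
\]
On $U^*$ they are dual to $Q^4$, $PQ^3$, and $QPQ^2$, all of which are zero. On $U$ they equal
$P^4$, $P^3Q$, and $P^2QP$. These three operators kill $U_2,\dots,U_5$ and map $U_1$ to $U_5$ by
the matrices $1$, $M_1$, and $M_2$ respectively. So each $X_i$ factors through
$V/\ker X_0=\KK^n$. On this quotient $X_0$ is injective, and $X_i=X_0M_i$ for $i=1,2$.

Suppose that $H(M_1,M_2)\cong H(M_1',M_2')$. By Theorem~\ref{t:class}, there is an isometry $\psi$
with $A'=\lambda\psi A\psi^{-1}$. Taking adjoints gives
$(A')^\dagger=\lambda\psi A^\dagger\psi^{-1}$, so $X_i'\psi=\lambda^4\psi X_i$ for all $i$. Thus
$\psi$ induces an isomorphism $C\colon V/\ker X_0\to V'/\ker X_0'$, and
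\[
  X_0'M_i'C=\lambda^4\psi X_0M_i=X_0'CM_i\qquad(i=1,2).
\]
Since $X_0'$ is injective on the quotient, $M_i'C=CM_i$.
\end{proof}

\begin{remark}
Continuous families occur for much smaller $m$. Let $m$ be odd and fix a nondegenerate $B$. Then
$d=x^m\det B+\cdots$ is nonzero for every nilpotent $A$. The nilpotent operators form a variety of
dimension $m^2-m$, and the isomorphism classes are the orbits of $\mathrm O_m\times\KK^\times$ on
it. So they depend on at least $m(m-1)/2-1$ parameters.
\end{remark}

\section{Algebraic properties of the Hopf algebras}\label{s:prop}

In this section $H=H(V,A,B)$ is prime. The description of the Clifford algebra in the proof of
Proposition~\ref{p:prime} shows that $H$ has PI-degree $2^{\lceil m/2\rceil}$.

\subsection{Characters and Liu's hypotheses}

\begin{proposition}\label{p:char}
The algebra $H$ has exactly two characters. They vanish on $x$ and $V$ and send $g$ to $\pm1$.
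\end{proposition}

\begin{proof}
A character $\chi$ vanishes on $V$, because $V$ anticommutes with the invertible element $g$. Hence
$B_a=0$ for $a=\chi(x)$. By \eqref{eq:cocycle}, $B_{ra}=0$ for all positive integers $r$. Since
$V\ne0$ and $d\ne0$, this forces $a=0$. Both choices of $\chi(g)$ satisfy the relations.
\end{proof}

The classification in \cite{L20} assumes the following two conditions.
\begin{itemize}
\item[(Hyp1)] There is a character $\pi$ whose order equals the PI-degree.
\item[(Hyp2)] The fixed subalgebras of the winding automorphisms $h\mapsto\pi(h_{(1)})h_{(2)}$ and
$h\mapsto h_{(1)}\pi(h_{(2)})$ are domains.
\end{itemize}

\begin{corollary}\label{c:liu}
If $m\ge3$, then $H$ does not satisfy \textup{(Hyp1)}. If $m=2$, as in Example~\ref{ex:two}, then
$H$ satisfies \textup{(Hyp1)} but not \textup{(Hyp2)}.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:char}, the only nontrivial character $\pi$ has order two. The PI-degree is
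two for $m=2$ and at least four for $m\ge3$.

Let $m=2$. The automorphism $h\mapsto h_{(1)}\pi(h_{(2)})$ fixes $x$ and $V$. The subalgebra they
generate becomes a quaternion algebra after localization to $\KK(x)$. This quaternion algebra is
split by Tsen's theorem, so the fixed subalgebra has zero divisors.
\end{proof}

\subsection{The center}
Let $K(H)$ be the field of fractions of the center of $H$.

\begin{theorem}\label{t:center}
If $m$ is odd, then $K(H)=\KK(x)$. The fields $K(H)$ with $m$ even are exactly the function fields
of the curves
\begin{equation}\label{eq:curve}
  w^2=(x^2-a_0)(x^2-a_1)\cdots(x^2-a_r),
\end{equation}
where $r\ge0$ and $a_0,\dots,a_r$ are distinct nonzero scalars.
\end{theorem}

\begin{proof}
The field $K(H)$ is the center of $H\otimes_{\KK[x]}\KK(x)$. By the proof of
Proposition~\ref{p:prime}, it is $\KK(x)$ for odd $m$ and $\KK(x)(\sqrt d)$ for even $m$.

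Put $a=x$ and $b=-x$ in \eqref{eq:cocycle} and take determinants. Since $\det e^{xA}=1$, we get
$d(-x)=(-1)^md(x)$. For even $m$ the polynomial $d$ is therefore a polynomial in $x^2$. It is not a
square, so after removing square factors it takes the form of the right-hand side of
\eqref{eq:curve}.

Conversely, take the orthogonal direct sum of the triples from Example~\ref{ex:two} with parameters
$a_0,\dots,a_r$. Its determinant is $3^{r+1}x^{2r+2}\prod_i(x^2-a_i)$. The corresponding Hopf
algebra is prime and has the required field $K(H)$.
\end{proof}

\begin{corollary}
For every $r\ge0$ there is an affine prime Hopf algebra of GK-dimension one whose center is the
coordinate ring of a curve of geometric genus $r$. Every elliptic curve is birational to the
spectrum of such a center.
\end{corollary}

\begin{proof}
The curve \eqref{eq:curve} has genus $r$. Any four distinct points of the projective line are
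interchanged in pairs by a projective involution, so they can be moved to
$\pm\sqrt{a_0},\pm\sqrt{a_1}$. Hence the case $r=1$ gives all elliptic curves.
\end{proof}

\end{document}
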